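\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newcommand\pr{\mathrm{P}}
\newcommand\Erw{\mathrm{E}}
\newcommand\eul{\mathrm{e}}
\newcommand\sur{\mathrm{sur}}
\newcommand\eps{\varepsilon}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cN{\mathcal N}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}

\begin{document}

\title{The collapsibility threshold of random clique complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
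For every $d\geq2$ we determine the sharp threshold for $d$-collapsibility of the clique complex of the random graph $G(n,p)$.
It lies at $np^d=\gamma_d$, where $\gamma_d$ is the collapsibility constant of the Linial--Meshulam model.
Below the threshold all faces of dimension at least $d$ can be collapsed, apart from a Poisson number of cross-polytopes.
Above it an explicit positive fraction of the $d$-faces survives every sequence of collapses.
This solves a problem left open by Newman, whose lower bound on $np^d$ is exponentially small in $d^2$, whereas $\gamma_d\sim\ln d$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The emergence of a giant core is one of the basic phase transitions of random graphs and hypergraphs~\cite{Molloy,PSW}.
Its topological counterpart is the loss of collapsibility.
A graph is a forest iff it can be dismantled by removing leaves.
Analogously, a simplicial complex is $d$-collapsible if all its faces of dimension at least $d$ can be removed by elementary collapses.
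In the Linial--Meshulam model~\cite{LM}, where $d$-faces appear independently with probability $c/n$, this property has a sharp threshold at an explicit constant $c=\gamma_d$.
The lower bound is due to Aronshtam, Linial, {\L}uczak and Meshulam~\cite{ALLM} and the upper bound to Aronshtam and Linial~\cite{AL}.

This paper is about the other standard model, the clique complex $X(n,p)$ of the random graph $G(n,p)$, introduced by Kahle~\cite{Kahle}.
Malen~\cite{Malen} proved that $X(n,p)$ is $d$-collapsible with high probability if $p\leq n^{-1/d-\eps}$.
The case $d=2$ goes back to Costa, Farber and Horak~\cite{CFH}, and Kogan~\cite{Kogan} treats multi-parameter models.
The exponent $1/d$ is best possible, so the transition takes place when $np^d$ is a constant $c$.
In this regime Newman~\cite{Newman} showed that cross-polytopes are the only obstructions if $c<(2^{2d+1}d)^{-d}$, and he raised the problem of finding the true threshold.
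In the other direction, it follows from the work of Kanazawa~\cite{Kanazawa} that there is a large $d$th homology group once $c$ exceeds the Linial--Peled constant $c_d$ from~\cite{LP}, which is slightly less than $d+1$.

Locally the two models look alike~\cite{Kanazawa}, which makes $\gamma_d$ the natural candidate.
But collapsibility is not a local property, and the known proofs rely on the independence of the faces.
By contrast, $X(n,p)$ has $\Theta(n^{(d+1)/2})$ faces of dimension $d$ that are determined by only $\Theta(n^{2-1/d})$ edges.
For $d\geq3$ there is too little randomness to expose the faces one at a time, or to take a union bound over sets of faces.

We prove that the threshold is $\gamma_d$ nonetheless, in every dimension.
Section~\ref{Sec_main} states the result and reduces it to two theorems about cores.
In Section~\ref{Sec_giant} we show that for $c>\gamma_d$ the collapsing process halts after $O(\ln n)$ rounds and leaves a giant core.
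The main step is a recursion for conditional probabilities that remains valid far beyond the radius up to which the complex resembles a tree.
In Section~\ref{Sec_small} we show that every connected core is either bounded or giant.
Here we count cores in dimension two only, and then climb to dimension $d$ through the links.

Several ingredients have precedents.
The branching process description of cores is classical~\cite{PSW,Riordan}.
Deriving a fixed point recursion by attaching many fresh vertices at once is a device of the cavity method, used for Gibbs measures in~\cite{CPS,Panchenko}.
A distinction between heavy and light faces enters the count of cores in~\cite{ALLM}, and links are used to analyse bounded subcomplexes in~\cite{Kahle,Malen,Newman}.

\subsection*{Notation and preliminaries}
Throughout, $d\geq2$ and $c>0$ are fixed and $p=p(n)$ satisfies $np^d\to c$.
We write $G=G(n,p)$, $V=[n]$, and $X=X(n,p)$ for the complex whose faces are the cliques of $G$.
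The abbreviation w.h.p.\ means ``with probability $1-o(1)$''.
A \emph{$k$-face} has $k+1$ vertices, and its $k$-element subsets are its \emph{ridges}.
We write $\tau+w$ for $\tau\cup\{w\}$ and $\tau-a$ for $\tau\setminus\{a\}$.
The expected number of $d$-faces of $X$ is
	$$F=\binom n{d+1}p^{\binom{d+1}2}=\Theta\big(p^{-d(d+1)/2}\big).$$

If a face $\alpha$ of a complex is properly contained in exactly one face $\beta$, then the removal of $\alpha$ and $\beta$ is an \emph{elementary collapse}.
A complex is \emph{$d$-collapsible} if a sequence of elementary collapses reduces its dimension below $d$.
By a \emph{cross-polytope} we mean the clique complex of the complete $(d+1)$-partite graph with classes of size two, which is a $d$-sphere.

A family $\cS$ of $k$-faces is \emph{connected} if it can be ordered so that every face but the first shares a ridge with an earlier one.
In such an order a face is \emph{fresh} if it contains a vertex that lies in no earlier face.
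If $\cS$ covers $v$ vertices, then the number of faces that are not fresh equals
	$$\sur(\cS)=|\cS|-v+k,$$
which we call the \emph{surplus} of $\cS$.

We use two correlation inequalities for product measures.
By Harris' inequality~\cite{Harris}, increasing events are positively correlated.
By the BK inequality~\cite{BK}, the probability that several increasing events have pairwise disjoint witnesses is at most the product of their probabilities.
We also use Chernoff's bound and the estimate $\pr[Z\geq t]\leq(\eul\,\Erw Z/t)^t$ for binomial $Z$; see~\cite{JLR}.

\section{The collapsibility threshold}\label{Sec_main}

\subsection{The main result}
Let
	$$\psi(y)=1-\exp(-cy^d),\qquad g(y)=\frac{-\ln(1-y)}{y^d},\qquad\gamma_d=\min_{0<y<1}g(y).$$
Thus $\gamma_2\approx2.455$, $\gamma_3\approx3.089$ and $\gamma_d\sim\ln d$.
The sequence $x_0=1$, $x_{r+1}=\psi(x_r)$ decreases to the largest fixed point $x=x(c)$ of $\psi$.
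For $0<y<1$ we have $\psi(y)\geq y$ iff $g(y)\leq c$.
Hence $x=0$ if $c<\gamma_d$.
The function $g(y)=\sum_{j\geq1}y^{j-d}/j$ is strictly convex and tends to infinity at both ends of $(0,1)$.
Therefore, if $c>\gamma_d$, then $0<x<1$ and $g'(x)>0$.
This means that
	\begin{equation}\label{eq_stable}
	dc(1-x)x^{d-1}<1,\qquad\mbox{and}\qquad\psi(y)>y\quad\mbox{for all $y<x$ close to $x$}.
	\end{equation}

\begin{theorem}\label{Thm_main}
Let $d\geq2$ and suppose that $np^d\to c\in(0,\infty)$.
\begin{enumerate}[(i)]
\item If $c<\gamma_d$, then w.h.p.\ $X$ collapses to a complex of dimension at most $d$ whose $d$-faces form vertex-disjoint cross-polytopes. Moreover,
	$$\lim_{n\to\infty}\pr[\mbox{$X$ is $d$-collapsible}]=\exp\left(-\frac{c^{2d+2}}{2^{d+1}(d+1)!}\right).$$
\item If $c>\gamma_d$, then w.h.p.\ the minimum number of $d$-faces of a complex to which $X$ collapses is $(x^{d+1}+o(1))F$.
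In particular, w.h.p.\ $X$ is not $d$-collapsible.
\end{enumerate}
\end{theorem}

The transition is discontinuous.
For instance, for $d=2$ the fraction of triangles that cannot be removed jumps from $0$ to about $0.366$.
We make no claim about the case $c=\gamma_d$.

\begin{corollary}
If $np^2\to c\in(0,\gamma_2)$, then w.h.p.\ the fundamental group of $X$ is free.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{Thm_main}(i) and contract each of the disjoint $2$-spheres to a point.
This preserves the fundamental group and leaves a graph.
\end{proof}

Newman~\cite{Newman} proved that the group is free if $p\sqrt n$ tends to a constant below $1/64$, and that it is not free if the constant exceeds $\sqrt3\approx1.732$.
The corollary raises the first constant to $\sqrt{\gamma_2}\approx1.567$.

\subsection{Cores}
A \emph{$k$-core} is a non-empty family of $k$-faces such that each ridge of a member lies in at least two members.
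Given a family $Z=Z_0$ of $d$-faces, we \emph{peel} it by letting
	$$Z_{j+1}=\{\sigma\in Z_j:\mbox{every ridge of $\sigma$ lies in another face of }Z_j\}.$$
The limit $Z_\infty$ is the union of all $d$-cores contained in $Z$.
We write $X_j$ for the families obtained by peeling the set of all $d$-faces of $X$.
Theorem~\ref{Thm_main} rests on the following two statements, which we prove in Sections~\ref{Sec_giant} and~\ref{Sec_small}.

\begin{theorem}\label{Thm_giant}
If $c>\gamma_d$, then w.h.p.\ there is a $d$-core that consists of at least $(x^{d+1}-o(1))F$ maximal faces of $X$.
\end{theorem}

\begin{theorem}\label{Thm_gap}
For every $c>0$ there exist $M,\delta>0$ such that w.h.p.\ every connected $d$-core in $X$ has either at most $M$ or at least $\delta F$ faces.
\end{theorem}

The word ``maximal'' in Theorem~\ref{Thm_giant} matters.
Indeed, $X$ has many $(d+1)$-faces, and their $d$-faces can be collapsed even though they form cores.

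\subsection{The local structure}
We first show that families of logarithmic size are nearly trees.
Since we will apply the lemma to links, we state it for general parameters.

\begin{lemma}\label{Lem_surplus}
For all $k\geq2$ and $A,C,L\geq1$ there is $B$ such that the following holds as $p\to0$, uniformly for $m\leq Cp^{-k}$.
With probability $1-O(p^A)$ every connected family of at most $L\ln(1/p)$ cliques of order $k+1$ in $G(m,p)$ has surplus at most $B$.
\end{lemma}
\begin{proof}
List a connected family in breadth-first order.
Each fresh face after the first joins its new vertex to $k$ earlier ones.
Call an edge \emph{extra} if it neither arises in this way nor lies in the first face.
Every face consists of its latest vertex and $k$ earlier neighbours of that vertex.
Hence the latest vertex of a face that is not fresh has an extra edge to an earlier vertex.
It follows that
	\begin{equation}\label{eq_extra}
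	\mbox{a family with at most $j$ extra edges has surplus at most }j\tbinom{k+j}k.
	\end{equation}
Let $B=j\binom{k+j}k$.
A family of surplus greater than $B$ has an initial segment of surplus exactly $B+1$, and this segment has more than $j$ extra edges.

Let us count such segments with $N$ faces.
The parents form a non-decreasing sequence.
So there are at most $(8(k+1))^N$ ways to choose the parent and the attaching ridge of every face, and to decide which faces are fresh.
A fresh face after the first contributes a factor $mp^k\leq C$ to the expectation.
For any other face there are at most $N+k$ choices of the remaining vertex.
Thus the expected number of segments is at most
	$$\sum_{N\leq L\ln(1/p)}m^{k+1}(8C(k+1))^N(N+k)^{B+1}p^j,$$
which is $O(p^A)$ if $j$ is large enough in terms of $k,A,C,L$.
\end{proof}

Let $\tau$ be a set of $d$ vertices.
A \emph{$0$-tree} on $\tau$ is empty.
For $r\geq1$ an \emph{$r$-tree} on $\tau$ consists of a new vertex $w$, the $d$ edges from $w$ to $\tau$, and an $(r-1)$-tree on $\tau-a+w$ for each $a\in\tau$.
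We require that all new vertices be distinct and lie outside $\tau$.
Let $b_r$ be the probability that $G$ contains an $r$-tree on a given $\tau$.

\begin{lemma}\label{Lem_tree}
For every fixed $r$ we have $b_r\leq x_r+o(1)$.
\end{lemma}
\begin{proof}
By the BK inequality, an $r$-tree with a given first vertex $w$ exists with probability at most $p^db_{r-1}^d$.
These events are increasing.
Hence Harris' inequality gives $1-b_r\geq(1-p^db_{r-1}^d)^n$, and the assertion follows by induction.
\end{proof}

A \emph{path} of length $\ell\geq0$ is a sequence of distinct $(d+1)$-sets $\sigma_0,\ldots,\sigma_\ell$ such that the \emph{joints} $\tau_i=\sigma_{i-1}\cap\sigma_i$, $1\leq i\leq\ell$, are distinct $d$-sets.
The ridges of $\sigma_i$ other than $\tau_i$ and $\tau_{i+1}$ are \emph{sides} of the path.
Counted with multiplicity, there are $(d-1)\ell+d+1$ sides.

\begin{lemma}\label{Lem_unfold}
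Fix $r$.
Every path of length $\ell$ in $X_r$ is contained in a connected family $\cS$ of $O(\ell+1)$ faces of $X$ with the following property.
All but at most $(2d+1)\sur(\cS)$ of the sides carry $r$-trees whose sets of new vertices are disjoint from each other and from the path.
\end{lemma}
\begin{proof}
Start with the path and treat the sides one after another.
A side of $\sigma_i$ lies in a face of $X_{r-1}$ other than $\sigma_i$, which we attach.
Each of the $d$ further ridges of that face lies in another face of $X_{r-2}$, which we attach in turn, and so on down to depth $r$.
If all these faces are fresh, we obtain an $r$-tree as required.
Otherwise we abandon the side as soon as we have attached a face that is not fresh, or as soon as the face to be attached is in the family already.
Let $\cS$ be the final family.
The first kind of failure occurs at most $\sur(\cS)$ times.

To bound the second kind, list the ridges of $\sigma_0$ and, for each later face, the $d$ ridges along which it was not attached.
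The entries contributed by a fresh face differ from all earlier entries.
Hence at most $2d\,\sur(\cS)$ entries are equal to another entry.
Suppose that we fail at the entry $\tau$ because a second face of the current family contains $\tau$.
That face either contributed an entry equal to $\tau$, or it was attached along such an entry.
Since nothing has been attached along the present entry, it is a different entry in both cases.
So the second kind of failure occurs at most $2d\,\sur(\cS)$ times.
\end{proof}

\begin{corollary}\label{Cor_upper}
For every fixed $r$ there is a random variable $N_r\geq|X_r|$ such that $\Erw N_r\leq(x_r^{d+1}+o(1))F$ and $\Erw|N_r-\Erw N_r|=o(F)$.
\end{corollary}
\begin{proof}
By Lemma~\ref{Lem_unfold} with $\ell=0$, a face of $X_r$ either carries disjoint $r$-trees on all its ridges, or it lies in a connected family of bounded size and positive surplus.
Let $N'$ and $N''$ be the numbers of $d$-faces of $X$ with these two properties, and let $N_r=N'+N''$.
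By (\ref{eq_extra}) a family of positive surplus has an extra edge, whence $\Erw N''=O(pF)$.
The BK inequality gives $\Erw N'\leq b_r^{d+1}F$.

It also shows that $\Erw[N'^2]-(\Erw N')^2$ is at most the expected number of intersecting pairs of witnesses, where a witness is a face together with its $d+1$ trees.
The expected number of witnesses is $O(F)$, and $u\geq1$ vertices of a witness span at most $d(u-1)$ of its edges.
Hence the pairs that share $u$ vertices contribute $O(F^2n^{-u}p^{-d(u-1)})=O(F^2/n)$.
Thus the variance of $N'$ is $o(F^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_main}}
We need the following special case of \cite[Lemma~3.5]{Newman}.

\begin{fact}\label{Fact_Newman}
Suppose that every subgraph of a graph $H$ has at most $d$ times as many edges as vertices.
Then the clique complex of $H$ collapses to a complex of dimension at most $d$ in which every $d$-face belongs to a cross-polytope.
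\end{fact}

The $d$-faces of a face of dimension greater than $d$ form a connected core, so they are never peeled.
Therefore the peeled faces can be removed one by one by elementary collapses.
This produces a complex $X'$ whose set of $d$-faces is $X_\infty$.
Letting $r\to\infty$ in Corollary~\ref{Cor_upper}, we see that w.h.p.
	\begin{equation}\label{eq_upper}
	|X_\infty|\leq(x^{d+1}+o(1))F.
	\end{equation}

Let $c>\gamma_d$ and consider the core from Theorem~\ref{Thm_giant}.
No sequence of collapses removes any of its faces.
For the first face to go cannot be the smaller face of a collapse, because it is maximal.
Nor can it be the larger one, because each of its ridges still lies in a second face.
Together with (\ref{eq_upper}) this proves (ii).

Now let $c<\gamma_d$, so that $x=0$.
By (\ref{eq_upper}) and Theorem~\ref{Thm_gap}, w.h.p.\ every connected component $\cC$ of $X_\infty$ has at most $M$ faces.
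Moreover, by a first moment bound, for any fixed $v$ w.h.p.
	\begin{equation}\label{eq_density}
	\mbox{no set of $v$ vertices spans more than $dv$ edges of $G$.}
	\end{equation}
So Fact~\ref{Fact_Newman} applies to the graph formed by the edges of the faces of $\cC$.
Let $Z$ be the clique complex of this graph, and let $\cC^+$ be the set of faces of $X$ that contain a member of $\cC$.
All $d$-faces of a member of $\cC^+$ belong to $\cC$.
In particular, $\cC^+\subset Z$.

Run through the collapses $(\alpha,\beta)$ of $Z$ given by Fact~\ref{Fact_Newman}, and carry out in $X'$ those with $\beta\in\cC^+$.
If $\dim\alpha\geq d$, then $\alpha\in\cC^+$ iff $\beta\in\cC^+$.
Hence at all times the same members of $\cC^+$ are left in the two complexes.
Further, if $\beta\in\cC^+$, then every face of $X'$ that properly contains $\alpha$ lies in $\cC^+$.
So each step is a valid collapse of $X'$.
Different components share no ridge and can be treated in turn.
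We end up with a complex of dimension at most $d$ whose $d$-faces all lie in cross-polytopes of $X$.

The graph of a cross-polytope is connected and $2d$-regular.
Hence (\ref{eq_density}) implies that w.h.p.\ the cross-polytopes in $X$ are vertex-disjoint and that their $d$-faces are maximal.
As above, such faces survive all collapses.
This proves the first part of (i), and it shows that w.h.p.\ $X$ is $d$-collapsible iff it contains no cross-polytope.
Finally, the graph of a cross-polytope is strictly balanced, has $2d+2$ vertices and has $2^{d+1}(d+1)!$ automorphisms.
So the number of its copies is asymptotically Poisson with mean $c^{2d+2}/(2^{d+1}(d+1)!)$ by \cite[Theorem~3.19]{JLR}.
\qed

\section{The giant core}\label{Sec_giant}

\noindent
In this section $c>\gamma_d$.
Locally, (\ref{eq_stable}) says that the number of faces peeled in a round decays geometrically.
We have to show that this decay continues until no face is peeled at all.

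\subsection{The host graph}
Being a maximal face is not a monotone property of $G$.
To restore monotonicity, we generate $G$ in two rounds.
Let
	$$K=\ln^5n,\qquad q=1/K,\qquad s=\lceil\ln^3n\rceil.$$
First draw a \emph{host graph} $G^+=G(n,Kp)$.
Then obtain $G$ by keeping each edge of $G^+$ with probability $q$ independently.
Let $\cH$ be the set of maximal cliques of $G^+$ of order $d+1$, and let $Y$ be the set of members of $\cH$ that are cliques of $G$.
All members of $Y$ are maximal faces of $X$, and given $G^+$ the family $Y$ is an increasing function of $G$.
We write $Y_j\subset X_j$ for the families obtained by peeling $Y$.

For a $d$-clique $\tau$ of $G^+$ let $N^+(\tau)=\{w:\tau+w\in\cH\}$.
Call $G^+$ \emph{regular} if $|N^+(\tau)|=(1\pm2/\ln n)np^dK^d$ for all such $\tau$.

\begin{lemma}\label{Lem_host}
The host graph is regular with probability $1-n^{-\omega(1)}$.
Moreover, $\Erw|Y|\sim F$.
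\end{lemma}
\begin{proof}
By Chernoff's bound, with probability $1-n^{-\omega(1)}$ a given $d$-set $\tau$ has $(1\pm1/\ln n)np^dK^d$ common neighbours in $G^+$.
If so, they span $\ln n$ or more edges with probability at most $O(K^{2d+1}p)^{\ln n}=n^{-\omega(1)}$.
If $\tau$ is a clique, then every common neighbour that meets none of these edges belongs to $N^+(\tau)$.
The second assertion holds because a given $(d+1)$-set has a common neighbour in $G^+$ with probability at most $n(Kp)^{d+1}=o(1)$.
\end{proof}

\subsection{Supported ridges}
Let $\tau$ be a $d$-clique of $G^+$ and let $U\subset V$.
Every such $\tau$ is \emph{$(0,U)$-supported}.
For $t\geq0$ we call $\tau$ \emph{$(t+1,U)$-supported} if there is a vertex $w\in U\cap N^+(\tau)$ such that
\begin{description}
\item[SP1] $w$ is adjacent in $G$ to all vertices of $\tau$,
\item[SP2] for each $a\in\tau$ the set $\tau-a+w$ is $(t,U\setminus\tau)$-supported.
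\end{description}
Given $G^+$, the event that $\tau$ is $(t,U)$-supported is increasing in $G$ and $U$, and decreasing in $t$.
It depends only on $U\setminus\tau$ and on the edges of $G$ with one end in $U\setminus\tau$ and the other in $U\cup\tau$.
In contrast to an $r$-tree, different branches of the recursion may use the same vertices.

\begin{fact}\label{Fact_support}
Suppose that $\sigma\in Y_j$, that $b\in\sigma\setminus U$, and that $\tau=\sigma-b$ is $(j+1,U)$-supported.
Then $\tau$ lies in a face of $Y_j$ other than $\sigma$.
\end{fact}
\begin{proof}
We use induction on $j$.
With $w$ as in the definition, $\sigma'=\tau+w$ lies in $Y_0$ and differs from $\sigma$.
Suppose that $\sigma'\in Y_i$ for some $i<j$.
Its ridge $\tau$ also lies in $\sigma\in Y_i$.
Every other ridge $\sigma'-a$ is $(i+1,U\setminus\tau)$-supported, so by induction it lies in another face of $Y_i$.
Hence $\sigma'\in Y_{i+1}$, and eventually $\sigma'\in Y_j$.
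\end{proof}

The following proposition is the heart of the matter.
Even at logarithmic depth, ridges fail to be supported hardly more often than the branching process predicts, and the bound is multiplicative.

\begin{proposition}\label{Prop_support}
Fix $y\in(0,1)$ with $\psi(y)>y$, and fix $L>0$.
For large $n$ and every regular $G^+$ the following is true.
Let $W\subset V$ and let $\tau_1,\ldots,\tau_\ell\subset W$ be distinct $d$-cliques of $G^+$, where $1\leq\ell,|W|,T\leq L\ln n$.
Then
	$$\pr\big[\mbox{none of $\tau_1,\ldots,\tau_\ell$ is $(T,V\setminus W)$-supported}\mid G^+\big]\leq(1-y)^\ell.$$
\end{proposition}

We first derive Theorem~\ref{Thm_giant} and then prove the proposition.

\subsection{Proof of Theorem~\ref{Thm_giant}}
Fix $0<\eps<1$.
By (\ref{eq_stable}) we can choose $y<x<z<1$ and $\lambda<1$ such that
	$$\psi(y)>y,\qquad dc(1-y)z^{d-1}<\lambda,\qquad z^{d+1}-y^{d+1}<\eps^2.$$
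Choose $r$ with $x_r<z$.
Let $\ell=\lceil(d+2)\ln n/\ln(1/\lambda)\rceil$ and $T=r+\ell+1$.

\begin{claim}\label{Claim_halt}
W.h.p.\ $Y_T=Y_\infty$.
\end{claim}
\begin{proof}
If not, then there is a face $\sigma_\ell\in Y_{r+\ell}\setminus Y_{r+\ell+1}$.
It has a ridge $\tau_\ell$ that lies in no other face of $Y_{r+\ell}$.
Since $\sigma_\ell$ survived the previous round, $\tau_\ell$ lies in a face $\sigma_{\ell-1}\in Y_{r+\ell-1}\setminus Y_{r+\ell}$.
Continuing backwards, we obtain faces $\sigma_i\in Y_{r+i}\setminus Y_{r+i+1}$ for $0\leq i\leq\ell$ such that, for $i\geq1$, the only face of $Y_{r+i}$ containing $\tau_i=\sigma_{i-1}\cap\sigma_i$ is $\sigma_i$.
In particular, the $\tau_i$ are distinct, and we have found a path in $X_r$.

Let $W$ be the vertex set of this path.
By Lemmas~\ref{Lem_surplus}, \ref{Lem_unfold} and~\ref{Lem_host} and Fact~\ref{Fact_support}, there is a constant $B$ such that, outside an event of probability $o(1)$, the path has surplus at most $B$ and the following three events occur.
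\begin{description}
\item[$\cA$] All $\sigma_i$ are cliques of $G$.
\item[$\cT$] All but at most $(2d+1)B$ sides carry pairwise edge-disjoint $r$-trees with new vertices outside $W$.
\item[$\cN$] The host graph is regular and no joint is $(T,V\setminus W)$-supported.
\end{description}

Fix a path on $V$.
The event $\cA$ depends on the edges of $G$ inside $W$, while $\cT$ depends on the other edges.
Given $G^+$, the event $\cA\cap\cT$ is increasing and $\cN$ is decreasing.
So Harris' inequality and Proposition~\ref{Prop_support} give $\pr[\cA\cap\cT\cap\cN\mid G^+]\leq(1-y)^\ell\,\pr[\cA\cap\cT\mid G^+]$.
Averaging over $G^+$ and applying the BK inequality and Lemma~\ref{Lem_tree} to $\cT$, we obtain
	$$\pr[\cA\cap\cT\cap\cN]\leq(1-y)^\ell\,\pr[\cA]\,\pr[\cT]\leq\ell^{O(1)}\big((1-y)z^{d-1}\big)^\ell\,\pr[\cA].$$

Now sum over all paths of surplus at most $B$.
There are at most $n^{d+1}$ choices for $\sigma_0$ and at most $(d+1)d^{\ell-1}$ choices for the positions of the joints.
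Each fresh face contributes a factor $np^d>1$, and the other faces can be chosen in $\ell^{O(1)}$ ways.
Hence the sum is at most $n^{d+1}\ell^{O(1)}\lambda^\ell=o(1)$.
\end{proof}

Suppose that $G^+$ is regular and let $\sigma\in\cH$.
By Proposition~\ref{Prop_support} each ridge of $\sigma$ is $(T,V\setminus\sigma)$-supported with probability at least $y$.
By Harris' inequality all of them are supported with probability at least $y^{d+1}$, independently of the edges inside $\sigma$.
If this happens and $\sigma\in Y$, then Fact~\ref{Fact_support} shows inductively that $\sigma\in Y_T$.
Thus Lemma~\ref{Lem_host} yields
	$$\Erw|Y_T|\geq(y^{d+1}-o(1))F.$$
On the other hand, $|Y_T|\leq N_r$, with $N_r$ from Corollary~\ref{Cor_upper}.
Consequently, $N_r\geq(y^{d+1}-o(1))F$ w.h.p., and $\Erw[N_r-|Y_T|]\leq\eps^2F$ for large $n$.
By Markov's inequality and Claim~\ref{Claim_halt}, $|Y_\infty|\geq(x^{d+1}-3\eps)F$ with probability at least $1-\eps-o(1)$.
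Since $\eps$ is arbitrary, $Y_\infty$ is the desired core.
\qed

\subsection{Proof of Proposition~\ref{Prop_support}}
We condition on a regular host graph throughout, and we fix $y<y_1<y_2<\psi(y)$.
A bound on the mere probability of being supported does not propagate, because different candidates $w$ are correlated through the rest of the graph.
We therefore track the probability given everything but the edges at one vertex.
For $v\in\tau$ and $U\subset V$ let
	$$\mu_t(\tau,v,U)=\pr\big[\mbox{$\tau$ is $(t,U)$-supported}\mid\mbox{the edges of $G$ not incident with $v$}\big].$$
This random variable is increasing in $U$.
Let $U_\theta$ be a random set, independent of $G$, that contains each vertex with probability $\theta$ independently.
For $0\leq t\leq T$ define
	$$\theta_t=(1-sq)^{T-t}=1-O(1/\ln n),\qquad\pi_t=\max_{\tau,v}\ \pr\big[\mu_t(\tau,v,U_{\theta_t})<y\big].$$
We will show that all $\pi_t$ are extremely small.
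The slack between $\theta_t$ and $\theta_{t+1}$ pays for the vertices that we set aside in order to create independence.

We need the recursion in two situations.
In both of them $|W|\leq s$, and we have $d$-cliques $\tau_1,\ldots,\tau_\ell\subset W$ of $G^+$ and random graphs $G_1,\ldots,G_\ell$, with $\ell\leq s$.
\begin{enumerate}[(I)]
\item The $\tau_i$ are distinct, and $G_i=G$ for all $i$.
\item We have $\tau_i=W$ for all $i$, and the $G_i$ arise from $G$ by resampling the edges at a fixed vertex $v\in W$, independently for each $i$.
\end{enumerate}

\begin{lemma}\label{Lem_step}
In either situation let $t<T$ and $U=U_{\theta_{t+1}}\setminus W$, and let $I_i$ be the indicator that $\tau_i$ is not $(t+1,U)$-supported in $G_i$.
For large $n$ there are indicators $J_1,\ldots,J_\ell$, defined on an extension of the probability space, such that
	\begin{align}
	\Erw\prod_{i\in S}J_i&\leq(1-y_2)^{|S|}\qquad\mbox{for all }S\subset[\ell],\label{eq_J}\\
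	\pr[I_i>J_i\mbox{ for some }i]&\leq2cds\,K^{|W|}\pi_t.\label{eq_IJ}
	\end{align}
\end{lemma}
\begin{proof}
Let $A_i$ be the set of $w\in U\cap N^+(\tau_i)$ that are adjacent in $G_i$ to all of $\tau_i$, and let $A=\bigcup_iA_i$.
Let $\cG$ be the $\sigma$-algebra generated by $U$, by the status of the edges meeting $W$ in all $G_i$, and by the status of the edges with no end in $A$.
Given $\cG$, the remaining host edges are still present with probability $q$ independently.

For $w\in A_i$ and $a\in\tau_i$ let $\cE(i,w,a)$ be the event that $\tau_i-a+w$ is $(t,U\setminus A)$-supported in $G_i$.
Given $\cG$, this is an increasing event in the edges from $w$ to $U\setminus A$.
Its conditional probability equals
	$$\mu(i,w,a)=\mu_t(\tau_i-a+w,\,w,\,U\setminus A),$$
evaluated in $G_i$.
If $\cE(i,w,a)$ occurs for all $a\in\tau_i$, then $I_i=0$.
We claim that
	\begin{equation}\label{eq_cavity}
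	\pr[\mu(i,w,a)<y\mid w\in A_i]\leq K^{|W|}\pi_t.
	\end{equation}

To see this, let $R=V\setminus(W+w)$, and let $E$ be the set of edges of $G_i$ with one end in $R$ and the other in $R\cup(\tau_i-a)$.
If $w\in A_i$, then $\mu(i,w,a)$ is a function of $E$ and $R\cap(U\setminus A)$, and this pair is independent of the event $w\in A_i$.
Given $E$, the events $u\in U\setminus A$ for $u\in R$ are mutually independent.
In situation (I), a vertex $u\in A$ must have a neighbour in $W\setminus(\tau_i-a)$.
In situation (II), it must be adjacent to $a$ in one of the graphs $G_j$.
In both cases one of at most $s$ edges on which $E$ has no bearing must be present.
Hence, given $E$, each $u\in R$ belongs to $U\setminus A$ with probability at least $\theta_{t+1}(1-sq)=\theta_t$.
By monotonicity, the left-hand side of (\ref{eq_cavity}) is at most
	$$\pr\big[\mu_t(\tau_i-a+w,w,U_{\theta_t})<y\mid U_{\theta_t}\cap W=\emptyset\big].$$
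The condition has probability $(1-\theta_t)^{|W|}\geq K^{-|W|}$, which proves (\ref{eq_cavity}).

Let $\cD\in\cG$ be the event that $\mu(i,w,a)\geq y$ for all $i$, all $w\in A_i$ and all $a\in\tau_i$.
By regularity $\Erw|A_i|\leq2c$.
So (\ref{eq_cavity}) shows that $\cD$ fails with probability at most $2cds\,K^{|W|}\pi_t$.

Call $w$ \emph{private} to $i$ if $w\in A_i$ and $w\notin A_j$ for all $j\neq i$.
Such a vertex is \emph{good} if $\cE(i,w,a)$ occurs for all $a\in\tau_i$.
Given $\cG$, distinct private vertices are good independently, because the events depend on disjoint sets of edges.
On $\cD$ each is good with probability at least $y^d$, by Harris' inequality.
Using additional randomness, we can therefore \emph{mark} private vertices so that, given $\cG$, each is marked with probability exactly $y^d$ independently, and so that on $\cD$ all marked vertices are good.
Let $J_i$ be the indicator that no marked vertex is private to $i$.
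Then $I_i\leq J_i$ on $\cD$, which proves (\ref{eq_IJ}).

Finally, a vertex $w\in N^+(\tau_i)\setminus W$ is private to $i$ and marked with probability at least $\theta_{t+1}q^d(1-sq)y^d$.
Indeed, membership in any other $A_j$ requires a further edge.
These events are disjoint for different $i$ and independent for different $w$.
As $|N^+(\tau_i)\setminus W|\sim cK^d$, we get
	$$\Erw\prod_{i\in S}J_i\leq\exp\big(-(1-o(1))cy^d|S|\big),$$
and (\ref{eq_J}) follows because $y_2<\psi(y)$.
\end{proof}

\begin{corollary}\label{Cor_pi}
There is a constant $\kappa>0$ such that $\pi_t\leq\exp(-\kappa s)$ for all $t\leq T$ and large $n$.
\end{corollary}
\begin{proof}
Fix $v\in\tau$ and apply Lemma~\ref{Lem_step} in situation (II) with $W=\tau$ and $\ell=s$.
Given $U$ and the edges not at $v$, the $I_i$ are independent with mean $1-\mu_{t+1}(\tau,v,U)$.
So if $\mu_{t+1}(\tau,v,U)<y$, then $\sum_iI_i\geq(1-y_1)s$ with conditional probability at least $1/2$.
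On the other hand, (\ref{eq_J}) implies that $\Erw\prod_i(1+uJ_i)\leq(1+u(1-y_2))^s$ for all $u\geq0$.
Hence the upper tail of $\sum_iJ_i$ obeys Chernoff's bound, and $\pr[\sum_iJ_i\geq(1-y_1)s]\leq\exp(-2\kappa s)$ for some $\kappa>0$.
Combining these observations with (\ref{eq_IJ}), we obtain
	$$\pi_{t+1}\leq2\exp(-2\kappa s)+4cds\,K^d\pi_t.$$
Since $\pi_0=0$ and $T=O(\ln n)$, it follows that $\pi_t\leq\exp(-2\kappa s+O(\ln n\ln\ln n))$.
\end{proof}

To complete the proof of the proposition, apply Lemma~\ref{Lem_step} in situation (I) with $t=T-1$.
Then $U=V\setminus W$.
By Corollary~\ref{Cor_pi}, the probability in question is at most
	$$(1-y_2)^\ell+2cds\,K^{L\ln n}\exp(-\kappa s)=(1-y_2)^\ell+n^{-\omega(1)}.$$
This is at most $(1-y)^\ell$, because $1\leq\ell\leq L\ln n$.
\qed

\section{Small cores}\label{Sec_small}

\noindent
The \emph{link} of a vertex $v$ in a $k$-core $\cC$ is the family $\{\sigma-v:v\in\sigma\in\cC\}$.
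Its connected components are $(k-1)$-cores.
To use induction on the dimension, we prove Theorem~\ref{Thm_gap} in the following stronger form.
In this section all asymptotics refer to $p\to0$.

\begin{proposition}\label{Prop_gap}
For all $k\geq2$ and $A,C\geq1$ there exist $M,\delta>0$ such that the following holds for every fixed $L$, uniformly for $m\leq Cp^{-k}$.
With probability $1-O(p^A)$ every connected $k$-core in the clique complex of $G(m,p)$ that has more than $M$ faces has
\begin{enumerate}[(a)]
\item at least $\delta p^{-k(k+1)/2}$ faces, and
\item at least $\delta p^{-k}$ vertices whose link has a component with more than $L$ faces.
\end{enumerate}
\end{proposition}

Adding vertices only creates more cores.
So from now on $G=G(m,p)$ with $m=\lfloor Cp^{-k}\rfloor$, and $N(v)$ denotes the neighbourhood of $v$ in $G$.

\subsection{Edge distribution}

\begin{lemma}\label{Lem_typical}
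Each of the following statements holds with probability $1-O(p^A)$, for suitable constants $\alpha,D>0$.
In the last three we assume that $k=2$.
\begin{description}
\item[ED1] All degrees are at most $2Cp^{1-k}$.
\item[ED2] Given $\eta>0$, every set $R$ of at most $\alpha(\eta)p^{-k}$ vertices spans at most $\eta|R|p^{1-k}$ edges.
\item[ED3] Every subset $S$ of a neighbourhood spans at most $D|S|$ edges, where $D=D(A,C)\geq1$.
\item[ED4] Given $\eps>0$, for every set $R$ of at most $\alpha(\eps)p^{-2}$ vertices there are at most $\eps|R|/p$ triangles with two or more vertices in $R$.
\item[ED5] No neighbourhood contains $p^{-1/2}$ vertex-disjoint cycles of length at most $L$.
\end{description}
\end{lemma}
\begin{proof}
{\bf ED1} follows from Chernoff's bound.
The probability that {\bf ED2} fails is at most
	$$\sum_{1\leq u\leq\alpha p^{-k}}m^u\big(\eul up^k/(2\eta)\big)^{\eta up^{1-k}},$$
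which is superpolynomially small if $\alpha\leq\eta/\eul$.

Now let $k=2$.
Fix $v$ and condition on $N(v)$, where $|N(v)|\leq2C/p$.
For large $D$ the expected number of sets $S\subset N(v)$ that violate {\bf ED3} is at most
	$$\sum_{1\leq u\leq2C/p}\left[\frac{2\eul C}{up}\Big(\frac{\eul up}{2D}\Big)^D\right]^u
		\leq\sum_{1\leq u\leq2C/p}\Big(\frac{up}{4C}\Big)^{(D-1)u}=O\big(p^{(D-1)/2}\big).$$
The expected number of sets of $j$ disjoint cycles of length at most $L$ in $N(v)$ is at most $O(1)^j/j!$.
A union bound over $v$ gives {\bf ED3} and {\bf ED5}.

Next, the probability that some set of at most $2\eta/p$ vertices of $N(v)$ meets more than $\eps/p$ edges inside $N(v)$ is at most $2^{2C/p}(4\eul C\eta/\eps)^{\eps/p}$.
This is exponentially small if $\eta=\eta(\eps,C)$ is small, so we may assume that it happens for no $v$.
By {\bf ED2}, applied to all subsets of $R$, the edges inside $R$ can be oriented with out-degrees at most $2\eta/p$.
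A triangle containing an edge directed out of $v\in R$ corresponds to an edge inside $N(v)$ that meets the out-neighbourhood of $v$.
This proves {\bf ED4}.
\end{proof}

\subsection{Dimension two}
Here we prove Proposition~\ref{Prop_gap} for $k=2$.
With $D$ from {\bf ED3}, we choose $\eta>0$ small in terms of $C$ and $D$.
Then we choose $0<\delta_0\leq\eta^2$ so small that {\bf ED4} with $\eps=\eta/8$ applies to all sets of at most $(2\delta_0/\eta)p^{-2}$ vertices.
Assume that {\bf ED1}--{\bf ED5} hold.

Let $\cC$ be a connected $2$-core whose graph $H$ has $e\leq\delta_0p^{-3}$ edges.
Call a vertex \emph{heavy} if its degree in $H$ exceeds $\eta/p$, and \emph{light} otherwise.
The set $R$ of heavy vertices satisfies
	\begin{equation}\label{eq_heavy}
	|R|\leq2ep/\eta\leq(2\delta_0/\eta)p^{-2}\leq2\eta p^{-2}.
	\end{equation}

We build up $H$ from a single edge, numbering the edges as they appear.
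Each step takes a triangle of $\cC$ of which one or two edges are present and adds the missing ones.
If one edge is present, the step is an \emph{opening}, and the opposite vertex is its \emph{apex}.
If two are present, it is a \emph{closing}, and their common vertex is its \emph{centre}.
Each step has a \emph{base} edge, and the order of the steps is determined as follows.
\begin{itemize}
\item Closings with a light centre are \emph{urgent}.
The base of such a step is the later of its two present edges.
If urgent steps are available, we perform one with the earliest base.
\item Otherwise the base is the earliest present edge that lies in an incomplete triangle of $\cC$, and we complete such a triangle.
\end{itemize}
Because $\cC$ is connected, the process ends with $H$.
The bases of the urgent steps form a non-decreasing sequence, and so do the bases of the other steps.

A step is \emph{cheap} if it is urgent, or an opening with a heavy apex, or an opening whose apex is already joined to a light end of the base by a path of length two.
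Let $N$ be the number of cheap steps.

\begin{claim}\label{Claim_cheap}
We have $e\leq60D^2(N+1)$.
\end{claim}
\begin{proof}
A \emph{phase} consists of a step that is not urgent and the urgent steps that immediately follow it.
A phase without cheap steps consists of a single step, and we call it \emph{plain}.
The set $E^*$ of edges added in the other phases has size at most $3N$.
There are four kinds of plain phases, whose numbers we denote by $N_0,\ldots,N_3$:
\begin{enumerate}
\item[(0)] openings with three light vertices,
\item[(1)] openings with a light apex and exactly one heavy end of the base,
\item[(2)] steps whose triangle has at least two heavy vertices,
\item[(3)] closings with a heavy centre and two light vertices.
\end{enumerate}

The phases of kinds (0) and (1) add $2N_0+N_1$ edges between light vertices.
Let $aw$ be one of them, where $w$ is the apex.
Since $\cC$ is a core, $aw$ lies in a second triangle $awu\in\cC$.
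At the end of any phase from then on, either both or none of $au,wu$ are present, for otherwise an urgent step would be available.
They are not both present when $aw$ is added, because that step is not cheap.
So some later phase adds both.
If this phase is plain, then it is of kind (0) and has base $aw$.
If not, then $au,wu\in E^*$.
By {\bf ED3}, at most $2D|E^*|$ edges have a common $E^*$-neighbour of their ends.
Therefore $2N_0+N_1\leq N_0+6DN$, that is,
	\begin{equation}\label{eq_N01}
	N_0+N_1\leq6DN.
	\end{equation}

Let $\Sigma\geq\eta|R|/p$ be the sum of the $H$-degrees of the heavy vertices.
By {\bf ED4} we have $N_2\leq\Sigma/8$, and by {\bf ED3} we have $N_3\leq D\Sigma$.
Counting the edges that meet $R$ gives $\Sigma\leq2(1+3N+N_1+2N_2)$, whence $\Sigma\leq4+12N+4N_1$.
The claim follows by inserting these bounds and (\ref{eq_N01}) into $e\leq1+3N+2(N_0+N_1+N_2)+N_3$.
\end{proof}

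We now count the possible graphs $H$ with a given number $e\geq120D^2$ of edges.
By Claim~\ref{Claim_cheap} they have $N\geq e/(120D^2)$.
There are at most $m^2$ choices for the first edge, and by (\ref{eq_heavy}) at most $(m+1)^{2ep/\eta}\leq2^e$ choices for $R$.
Next we specify the type of each step, its base, and the relevant end of the base.
As the bases form two monotone sequences, this can be done in $C_0^e$ ways for an absolute constant $C_0$.

It remains to choose the third vertex of each step.
For a closing it is a present neighbour of the centre.
This leaves at most $2C/p$ choices, and at most $\eta/p$ if the step is cheap.
For an opening there are at most $Cp^{-2}$ choices.
If the opening is cheap, there are at most $|R|$ or at most $(\eta/p)(2C/p)$ choices, according to its type.
A closing adds one edge and an opening adds two.
Hence each step contributes a factor of at most $2C$ to the expected number of copies in $G$, and each cheap step a factor of at most $2C\eta$.
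Altogether, the expected number of subgraphs of $G$ that admit such a description is at most
	$$m^2(4CC_0)^e\,\eta^{e/(120D^2)}\leq m^22^{-e},$$
provided that $\eta$ is small enough.
So there is a constant $L_0$ such that with probability $1-O(p^A)$ no connected $2$-core has $L_0\ln(1/p)\leq e\leq\delta_0p^{-3}$ edges.

If $e<L_0\ln(1/p)$, then there are no heavy vertices, and so no cheap step adds a vertex.
The triangles used in the steps thus form a connected family of surplus at least $N$.
By Lemma~\ref{Lem_surplus} and Claim~\ref{Claim_cheap}, $e$ and $|\cC|$ are bounded by a constant $M$.

Finally, suppose that $e>\delta_0p^{-3}$.
Then $|\cC|\geq2e/3$, which gives (a).
By {\bf ED1}, at least $\delta_0p^{-2}/(2C)$ vertices have degree at least $\delta_0/(Cp)$ in $H$.
The link of such a vertex is a graph of minimum degree at least two.
If all its components had at most $L$ edges, then it would contain at least $\delta_0/(CLp)$ disjoint cycles of length at most $L$, contrary to {\bf ED5}.
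This gives (b).
\qed

\subsection{Proof of Theorem~\ref{Thm_gap}}
The theorem is part (a) of Proposition~\ref{Prop_gap} for $k=d$, so it remains to carry out the induction step.
Let $k\geq3$.
Given $N(v)$, the graph induced on $N(v)$ is a binomial random graph.
By {\bf ED1} we may apply the proposition for $k-1$ to it, with $2C$ in place of $C$ and $A+k$ in place of $A$.
Let $M',\delta'$ be the resulting constants, and use the value $M'$ in place of $L$.
With probability $1-O(p^A)$ the conclusion holds in all neighbourhoods simultaneously.
We also assume {\bf ED2} with $\eta=\delta'/3$, and the conclusion of Lemma~\ref{Lem_surplus} with $L=1$ and some constant $B$.

Let $\cC$ be a connected $k$-core.
Call a vertex \emph{rich} if its link in $\cC$ has a component with more than $M'$ faces.

Suppose first that there is a rich vertex $v$, and let $\cC_v$ be such a component.
By (b), at least $\delta'p^{1-k}$ vertices $w$ have a link in $\cC_v$ with a component of more than $M'$ faces.
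Adding $v$ to each face of this component yields a connected subfamily of the link of $w$ in $\cC$.
So all these neighbours $w$ of $v$ are rich.
Thus the rich vertices induce a subgraph of minimum degree at least $\delta'p^{1-k}$.
By {\bf ED2} there are more than $\alpha p^{-k}$ of them.
By (a), the link of each has a component with at least $\delta'p^{-k(k-1)/2}$ faces, and this exceeds $L$ for small $p$.
Hence $\cC$ satisfies (a) and (b) with $\delta=\alpha\min\{1,\delta'/(k+1)\}$.

Now suppose that no vertex is rich.
We claim that every connected family $\cS\subsetneq\cC$ can be extended by at most $M'$ faces of $\cC$ to a connected family of larger surplus.
Pick $\sigma\in\cC\setminus\cS$ that shares a ridge with a member of $\cS$.
If $\sigma$ has no new vertex, add it.
Otherwise let $w$ be its new vertex, and let $\cD$ consist of the faces $\tau+w$, where $\tau$ ranges over the component of $\sigma-w$ in the link of $w$.
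Then $2\leq|\cD|\leq M'$.
Add the faces of $\cD$ in a connected order, starting with $\sigma$.
If the last of them were fresh, then its new vertex $u\neq w$ would lie in no other face of $\cD$.
But a ridge of that face through $u$ and $w$ lies in a second face of $\cC$, and this face belongs to $\cD$.
So the surplus increases, as claimed.

If $\cC$ had more than $1+(B+1)M'$ faces, then we could start from a single face and extend it $B+1$ times.
This would produce a connected family of bounded size and surplus greater than $B$, contrary to Lemma~\ref{Lem_surplus}.
Hence the proposition holds with $M=1+(B+1)M'$.
\qed

\end{document}
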